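\documentclass[amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title{Sharp Limits on Entanglement Dephasing Driven by a Bath of Correlated Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far correlations inside a spin bath can change the entanglement dynamics of two central qubits with z-x coupling. The bath consists of independent blocks of at most $N$ spins, with arbitrary block states, frequencies and assignment of couplings. For local Ohmic baths, a power-law decay of the concurrence has $\kappa$ times the thermal exponent. We prove that for $N\ge2$ the possible values of $\kappa$ fill the interval $[0,\Lambda_N]$, where $N\Lambda_N$ is the largest eigenvalue of $3S_x^2+S_y^2$ for spin $N/2$. For separable blocks they fill $[1/4,(3N+1)/4]$. We obtain the exact ranges for sub-Ohmic and super-Ohmic spectra as well. For a global bath we find all the states that never entangle the qubits. They include GHZ blocks of every size, which explains a numerical observation of Xu, Jing and Yu.
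\end{abstract}

\maketitle

\section{Introduction}

The entanglement of two qubits is a resource whose fate is decided by their surroundings. Separate environments degrade it \cite{YuEberly}, while a shared environment can also create it \cite{Braun,Benatti}. Both effects depend on the state in which the environment starts.

For a bath of oscillators, squeezing changes the dephasing rate by a factor that can be arbitrarily large \cite{Banerjee,YouLi}. Independent, weakly coupled spins act as a Gaussian bath \cite{Makri,Cucchietti}, and correlations among the spins have been studied for particular families of states \cite{Dawson,Rossini,Wan}. The work closest to ours is that of Xu, Jing and Yu \cite{XJY}, who divided the bath into GHZ blocks and found that these can accelerate the decay. Relative to a thermal bath of the same spins, their two Ohmic examples multiply the decay exponent by $1/2$ and $3/2$. They also saw numerically that a global bath of GHZ pairs generated no entanglement, and left the explanation open. For general blocks of $N$ spins, the only limit on the acceleration that we know of is a factor $N$. It follows from the variance bound familiar in quantum metrology \cite{Hyllus,Toth}.

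In this paper we solve the model of Ref.~\cite{XJY} for all block states. Our main result, Theorem~\ref{range}, is the exact range of decay laws for every $N$ and every spectral density that is a power law at low frequency. The factor $N$ cannot be sustained when $N\ge3$. The true optimum is the top eigenvalue of a collective spin Hamiltonian, and unequal frequencies or couplings within a block never improve on it. Separable blocks come within $1/4$ of the Ohmic optimum, but only entangled blocks can stop the decay. The proof rests on a sharp sum rule, which we derive by combining a rotation to imaginary time with a bound on hard-core bosons due to Tennie, Vedral and Schilling \cite{TVS}. For the global bath we prove that one reflection symmetry of its state decides whether it can ever entangle the qubits.

Section~\ref{models} defines the two models. Section~\ref{local} solves the local model and proves the sum rule, first for separable and then for entangled blocks. Section~\ref{global} solves the global model. Section~\ref{dynamics} derives the consequences for the decay and generation of entanglement, and Sec.~\ref{conclusion} concludes.

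\section{Models and solutions}\label{models}

The Hamiltonian is $\omega_s(\si_z^A+\si_z^B)+H_{\rm env}+H_{\rm int}$, with $H_{\rm env}=\sum_k\omega_k\si_z^k$ for each bath. In the \emph{local} model, qubit $A$ couples to its bath through $\si_z^A\sum_kc_k\si_x^k$, and qubit $B$ couples in the same way to an independent copy of that bath. In the \emph{global} model there is one bath, and $H_{\rm int}=(\si_z^A+\si_z^B)\sum_kc_k\si_x^k$. We take $\omega_k>0$ and $c_k$ real. The qubits start uncorrelated with the bath state $\rho_E$.

We call the bath an \emph{$N$-block bath} if $\rho_E=\bigotimes_j\rho_j$, where each $\rho_j$ is any state of at most $N$ spins. It is \emph{separable} if each $\rho_j$ is a mixture of pure product states. By adding uncoupled spins we may assume that each block has exactly $N$ spins.

If the qubit operator in the coupling has eigenvalue $m$, the bath evolves with
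\begin{equation}
U_m=\exp\Big[-it\sum_k(\omega_k\si_z^k+mc_k\si_x^k)\Big].
\end{equation}
In the frame rotating with the qubits, a coherence between the eigenvalues $m$ and $n$ is multiplied by
\begin{equation}
M_{mn}(t)=\Tr[\rho_EU_n^\dagger U_m].
\end{equation}
Here $m,n=\pm1$ in the local model, and $m,n\in\{2,0,-2\}$ in the global model.

\section{Local coupling model with arbitrary block states}\label{local}

\subsection{General solution}

Let the qubits start in $(|\up\up\ra+|\dn\dn\ra)/\sqrt2$. Their concurrence \cite{Wootters} is $C(t)=|M_{1,-1}|^2$, and we write $\chi(t)=-\ln C(t)$. We have $M_{1,-1}=\prod_jf_j$ with $f_j=\Tr[\rho_j\bigotimes_{k\in j}W_k]$. Multiplying the two single-spin rotations gives, with $p_k=(\omega_k^2+c_k^2)^{1/2}$,
\begin{equation}\label{W}
W_k=1-\frac{2c_k^2}{p_k^2}\sin^2p_kt-iY_k,\qquad
Y_k=\frac{c_k}{p_k}\Big[\sin(2p_kt)\,\si_x^k-\frac{\omega_k}{p_k}(1-\cos2p_kt)\,\si_y^k\Big].
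\end{equation}
Define
\begin{equation}
F(x)=1-e^{2ix},\qquad z_k(t)=i\frac{c_k}{p_k}F(p_kt),\qquad \Phi_k=z_k\si_+^k+z_k^*\si_-^k,
\end{equation}
where $\si_\pm=(\si_x\pm i\si_y)/2$. Thus $\Phi_k$ is $Y_k$ with $\omega_k/p_k$ replaced by $1$. Put
\begin{equation}
V(t)=\sum_j\Var_{\rho_j}\Big(\sum_{k\in j}\Phi_k\Big),\qquad V_0(t)=\sum_k|z_k|^2 .
\end{equation}
A thermal bath has $V=V_0$ at any temperature. In general $V\le NV_0$, by the Cauchy--Schwarz inequality. The following lemma is a quantitative form, for blocks, of the usual Gaussian approximation \cite{Makri}.

\begin{lemma}\label{gauss}
Let $\epsilon(t)=\max_k|c_k|\min(t,1/p_k)$. If $\epsilon(t)\le1/(4N)$, then
\[
|\chi(t)-V(t)|\le4N^2\epsilon(t)V_0(t).
\]
\end{lemma}

\begin{proof}
Fix a block, and put $x_k=|z_k|$ and $b=\sum_kx_k\le2N\epsilon\le1/2$. By Eq.~(\ref{W}), $W_k=e^{-i\Theta_k}$ with $\Theta_k$ Hermitian of norm $\theta_k=2\arcsin(x_k/2)\le1.02x_k$, and $Y_k=\Theta_k\sin\theta_k/\theta_k$. Hence $\|\Theta_k-Y_k\|\le\theta_k^3/6\le0.1x_k^2$. Also $\|Y_k-\Phi_k\|\le x_k^2/2$, because $1-\omega_k/p_k\le c_k^2/p_k^2$. The block sums $\Theta$ and $\Phi$ therefore obey $\|\Theta-\Phi\|\le0.6b^2$. The standard deviation is a seminorm bounded by the operator norm, so $|\Var\Theta-\Var\Phi|\le1.22b^3$.

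Next, $|f_j|^2$ is the mean of $\cos(\vartheta-\vartheta')$ over two independent measurement outcomes of $\Theta$. With $y=\Var\Theta\le\|\Theta\|^2<1/2$, Taylor's theorem gives
\[
1-y\le|f_j|^2\le1-y+y\|\Theta\|^2/3 .
\]
Hence $\big|\ln|f_j|^2+y\big|\le\|\Theta\|^4\le0.55b^3$. The total error of the block is at most $2b^3\le4N^2\epsilon\sum_kx_k^2$. Summing over blocks proves the lemma.
\end{proof}

The estimate is uniform in time when every $|c_k|/\omega_k$ is small. It also controls the \emph{continuum limit}. By this we mean a sequence of $N$-block baths for which $\max_k|c_k|\to0$, the measures $\sum_kc_k^2\delta(\omega-\omega_k)$ converge weakly to an integrable spectral density $J(\omega)$, and $C(t)$ converges for each $t$. The block states need not depend regularly on frequency. In this limit $\chi=\lim V$, and the thermal bath gives
\begin{equation}\label{chi0}
\chi_0(t)=\lim V_0(t)=\int_0^\infty\frac{J(\omega)}{\omega^2}|F(\omega t)|^2d\omega .
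\end{equation}

We shall compare $V$ with $V_0$ through the averages
\begin{equation}
I_\gamma[h]=\int_0^\infty h(t)\,t^{-1-\gamma}dt,\qquad0<\gamma<2 .
\end{equation}
Since $p_k>0$, the function $z_k(t)$ is analytic and bounded in the upper half plane, and it is $O(t)$ at the origin. On the imaginary axis $z_k(i\lambda)=iw_k(\lambda)$, where $w_k(\lambda)=(c_k/p_k)(1-e^{-2p_k\lambda})$. Rotating the contour by a right angle gives, for any two spins,
\begin{equation}\label{wick}
I_\gamma[z_kz_l]=\zeta\,I_\gamma[w_kw_l],\qquad\zeta=-e^{-i\pi\gamma/2}.
\end{equation}
Two standard integrals, understood as limits at $\gamma=1$, are
\[
K_\gamma=I_\gamma[|F|^2]=-2^{1+\gamma}\Gamma(-\gamma)\cos\frac{\pi\gamma}2,\qquad
I_\gamma[(1-e^{-2\lambda})^2]=-2^\gamma(2-2^\gamma)\Gamma(-\gamma).
\]
After rescaling by $p_k$, they show that every spin satisfies
\begin{equation}\label{r}
I_\gamma[w_k^2]=r_\gamma I_\gamma[|z_k|^2],\qquad r_\gamma=\frac{2-2^\gamma}{2\cos(\pi\gamma/2)} .
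\end{equation}
We have $0<r_\gamma<1$, because $r_\gamma=|I_\gamma[F^2]|/I_\gamma[|F|^2]$ and the phase of $F^2$ is not constant. By continuity $r_0=1/2$ and $r_1=(\ln4)/\pi$. These two values also appear in the solution of You and Li for a uniformly squeezed boson bath \cite{YouLi}.

\subsection{Environment with separable blocks}

Put
\begin{equation}
\Lambda_N^\sep(r)=\frac{(1+r)N+1-r}{2}.
\end{equation}

\begin{proposition}\label{seprule}
For every finite separable $N$-block bath and $0<\gamma<2$,
\begin{equation}\label{sepineq}
\frac{1-r_\gamma}{2}\,I_\gamma[V_0]\le I_\gamma[V]\le\Lambda_N^\sep(r_\gamma)\,I_\gamma[V_0].
\end{equation}
Both bounds are attained.
\end{proposition}

\begin{proof}
Consider a pure product state of one block. Let $u_k=2\la\si_+^k\ra$, so that $|u_k|\le1$, and let $\mu_k=\la\Phi_k\ra=\re(z_ku_k)$. Since $\Phi_k^2=|z_k|^2$,
\[
\Var\Phi=\sum_k(|z_k|^2-\mu_k^2),\qquad\la\Phi^2\ra\le\sum_k\big(|z_k|^2+(N-1)\mu_k^2\big).
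\]
Equations (\ref{wick}) and (\ref{r}) give
\[
I_\gamma[\mu_k^2]=\tfrac12\big(|u_k|^2+r_\gamma\re\zeta u_k^2\big)I_\gamma[|z_k|^2]\le\tfrac12(1+r_\gamma)I_\gamma[|z_k|^2].
\]
The variance in a mixture lies between the average variance and the average second moment of its components. This proves Eq.~(\ref{sepineq}).

For equality, give the spins of a block the same frequency and coupling, and choose $u$ with $\zeta u^2=1$. The product state with every $u_k=u$ attains the lower bound. Its equal mixture with the state having every $u_k=-u$ attains the upper bound.
\end{proof}

\subsection{Environment with entangled blocks}

Let $S_x,S_y,S_z$ be the operators of a spin $N/2$. Define the Lipkin--Meshkov--Glick operator \cite{LMG}
\begin{equation}\label{Hr}
H_r=(1+r)S_x^2+(1-r)S_y^2=\tfrac12\big[S_+S_-+S_-S_++r(S_+^2+S_-^2)\big],
\end{equation}
and put
\begin{equation}
\Lambda_N(r)=\frac2N\,\lambda_{\max}(H_r).
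\end{equation}

We use the following published result \cite[Theorem 1]{TVS}: for $n$ hard-core bosons on $d$ sites, no normalized one-particle state has mean occupation above $n(d-n+1)/d$. To put it in spin language, let $P_\ell$ project onto the states of a block with $\ell$ spins up, and let $Q(a)=\sum_ka_k\si_+^k$ for $a\in\mathbb C^N$. Taking $n=\ell+1$ and $d=N$ gives
\begin{equation}\label{tvs}
\|Q(a)P_\ell\|=\|Q(a)^\dagger P_{\ell+1}\|\le\frac{|a|\beta_\ell}{\sqrt N},\qquad\beta_\ell=\sqrt{(\ell+1)(N-\ell)} .
\end{equation}
The numbers $\beta_\ell$ are the matrix elements of $S_+$ between the Dicke states $|\ell\ra$ and $|\ell+1\ra$.

\begin{theorem}[Sum rule]\label{sumrule}
For every finite $N$-block bath and $0<\gamma<2$,
\begin{equation}\label{main}
I_\gamma[V]\le\Lambda_N(r_\gamma)\,I_\gamma[V_0],
\end{equation}
and the bound is attained. In the continuum limit, Eqs.~(\ref{sepineq}) and (\ref{main}) hold with $\chi,\chi_0$ in place of $V,V_0$, whenever $I_\gamma[\chi_0]<\infty$.
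\end{theorem}

\begin{proof}
It suffices to bound $I_\gamma[\la\Phi^2\ra]$ for one block in a pure state $\psi$. Put $\psi_\ell=\|P_\ell\psi\|$ and $D=I_\gamma[|z|^2]$, where $|z|^2=\sum_k|z_k|^2$ is summed over the block. With $Q=Q(z(t))$ we have
\[
\la\Phi^2\ra=\la QQ^\dagger+Q^\dagger Q\ra+2\re\la Q^2\ra .
\]
The first operator conserves $\ell$, so Eq.~(\ref{tvs}) gives
\[
I_\gamma[\la QQ^\dagger+Q^\dagger Q\ra]\le\frac DN\sum_\ell(\beta_{\ell-1}^2+\beta_\ell^2)\psi_\ell^2 .
\]
For the second term we pass to imaginary time before estimating. By Eq.~(\ref{wick}), $I_\gamma[Q(z)^2]=\zeta I_\gamma[Q(w)^2]$. We now apply Eq.~(\ref{tvs}) twice at each $\lambda$, and then use Eq.~(\ref{r}):
\[
\big|I_\gamma[\la Q^2\ra]\big|\le\frac{I_\gamma[|w|^2]}N\sum_\ell\beta_\ell\beta_{\ell+1}\psi_\ell\psi_{\ell+2}
=\frac{r_\gamma D}N\sum_\ell\beta_\ell\beta_{\ell+1}\psi_\ell\psi_{\ell+2}.
\]
Let $|\xi\ra=\sum_\ell\psi_\ell|\ell\ra$, which is a unit vector of spin $N/2$. Adding the estimates and comparing with Eq.~(\ref{Hr}), we obtain
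\[
I_\gamma[\la\Phi^2\ra]\le\frac{2D}N\la\xi|H_{r_\gamma}|\xi\ra\le\Lambda_N(r_\gamma)D .
\]
Summing over blocks proves Eq.~(\ref{main}).

For equality, give the spins of a block the same frequency and coupling, so that $\Phi=z_1S_++z_1^*S_-$. The matrix $H_r$ is real and conserves the parity of $\ell$. It therefore has a real top eigenvector $\xi$ of definite parity. Prepare the block in
\begin{equation}\label{opt}
|\Psi_\gamma\ra=e^{-i\varphi S_z}|\xi\ra,\qquad\zeta e^{2i\varphi}=1 .
\end{equation}
Then $\la\Phi\ra=0$ by parity, and $\zeta\la S_+^2\ra=\la\xi|S_+^2|\xi\ra$. Equations (\ref{wick}) and (\ref{r}) give $I_\gamma[\Var\Phi]=\Lambda_N(r_\gamma)D$.

It remains to take the continuum limit. Fix $\delta>0$, and define $V^\delta,V_0^\delta$ by deleting the spins with $p_k\le\delta$. These functions satisfy the finite-bath inequalities and are bounded by $4N\min(t^2,\delta^{-2})\sum_kc_k^2$. The functions $\sqrt{V^\delta}$ are uniformly Lipschitz, because $|\dot z_k|=2|c_k|$. Along a subsequence, $V^\delta$ thus converges pointwise to some $\chi^\delta$. Also $V_0^\delta\to\chi_0^\delta$, the integral (\ref{chi0}) restricted to $\omega>\delta$. By dominated convergence the inequalities hold for $\chi^\delta,\chi_0^\delta$.

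The triangle inequality for standard deviations gives $|\sqrt\chi-\sqrt{\chi^\delta}|^2\le N(\chi_0-\chi_0^\delta)$. Since $I_\gamma[\chi_0-\chi_0^\delta]\to0$ as $\delta\to0$, it follows that $I_\gamma[\chi^\delta]\to I_\gamma[\chi]$.
\end{proof}

Lemma~\ref{gauss} turns the sum rule into a statement about the exact concurrence of a finite bath. If $|c_k|\le\epsilon\,\omega_k$ for all $k$, with $\epsilon\le1/(4N)$, then
\begin{equation}
I_\gamma[-\ln C]\le\big(\Lambda_N(r_\gamma)+4N^2\epsilon\big)I_\gamma[V_0],
\end{equation}
whatever the number of blocks.

\section{Global coupling model with arbitrary bath states}\label{global}

\subsection{General solution}

Here $\rho_E$ is any state of a finite bath, and the couplings have any strength. Write $g_+=M_{2,0}$, $g_-=M_{0,-2}$ and $h=M_{2,-2}$. In the basis $\up\up,\up\dn,\dn\up,\dn\dn$, the density matrix of the qubits is multiplied entrywise by
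\begin{equation}
\mathsf M=\begin{pmatrix}1&g_+&g_+&h\\ g_+^*&1&1&g_-\\ g_+^*&1&1&g_-\\ h^*&g_-^*&g_-^*&1\end{pmatrix}.
\end{equation}
Entanglement generation has been linked to the absence of a classical noise description for Markovian dephasing \cite{Seif}, and Ref.~\cite{Chen} studies such descriptions for pure dephasing in general. In the present model the link is an exact alternative, governed by $\Delta=g_+-g_-$.

\begin{proposition}\label{alternative}
Fix a time $t$. If $\Delta=0$, the evolution is a mixture of collective rotations about $z$ and creates no entanglement. If $\Delta\ne0$, it entangles every pure product state whose four amplitudes are nonzero. For the state with four equal amplitudes,
\begin{equation}\label{Cbound}
C\ge\tfrac12\big(\sqrt{1+|\Delta|^2}-1\big).
\end{equation}
\end{proposition}

\begin{proof}
The $3\times3$ matrix $M_{mn}$ is a Gram matrix. If $\Delta=0$, it is also a Toeplitz matrix. By Carath\'eodory's theorem \cite{GS}, the entries of a positive semidefinite Toeplitz matrix are Fourier coefficients of a positive measure on the circle. So $M_{mn}=\int e^{-i\phi(m-n)/2}d\nu(\phi)$ for a probability measure $\nu$. This is the average of the rotations $e^{-i\phi(\si_z^A+\si_z^B)/2}$.

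Suppose that $\Delta\ne0$. Equal amplitudes give the output $\mathsf M/4$. For $e=(1,0,0,-1)^T/\sqrt2$, the partial transpose satisfies
\[
\mathsf M^{T_B}e=(0,\Delta,\Delta^*,0)^T/\sqrt2 .
\]
On the plane spanned by these two orthogonal vectors, $\mathsf M^{T_B}$ compresses to $\left(\begin{smallmatrix}0&|\Delta|\\|\Delta|&d\end{smallmatrix}\right)$ with $d\le1+|h|\le2$. It therefore has an eigenvalue at most $1-\sqrt{1+|\Delta|^2}$. The concurrence is at least twice the modulus of the negative eigenvalue of the partially transposed state \cite{Verstraete}, which gives Eq.~(\ref{Cbound}). For other nonzero product amplitudes, the output differs from $\mathsf M/4$ by invertible local diagonal operators, so it is entangled too.
\end{proof}

\subsection{Reflected bath state}

Let $R$ be complex conjugation in the $\si_z$ basis, followed by $\bigotimes_k\si_x^k$. This antiunitary operator fixes every $\si_x^k$ and $\si_y^k$, and reverses every $\si_z^k$. Hence $RU_mR^{-1}=U_{-m}$. Put $\rho_E^R=R\rho_ER^{-1}$. Since $\Tr(RXR^{-1})=(\Tr X)^*$, we find
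\[
g_-=(\Tr[\rho_EU_0^\dagger U_{-2}])^*=\Tr[\rho_E^RU_0^\dagger U_2].
\]
Therefore
\begin{equation}\label{Delta}
\Delta=\Tr[(\rho_E-\rho_E^R)\,U_0^\dagger U_2].
\end{equation}
The condition $\rho_E^R=\rho_E$ means that every Pauli string with an odd number of factors $\si_z$ has zero mean.

\section{Entanglement dynamics for block environments}\label{dynamics}

\subsection{Exact range of decay laws in the local model}

Take the continuum limit with $J(\omega)\sim\eta\omega^s$ as $\omega\to0$, where $\eta>0$ and $s>-1$. When it exists, the limit
\begin{equation}
\kappa=\lim_{t\to\infty}\frac{\chi(t)}{\chi_0(t)}
\end{equation}
measures the effect of the bath state. For an Ohmic bath ($s=1$) it means that $C(t)=t^{-2\eta\kappa+o(1)}$. For $s<1$ it multiplies the coefficient of $t^{1-s}$ in $\chi$, and for $s>1$ it multiplies the final value of $\chi$.

\begin{theorem}\label{range}
Let $\gamma_*=\max(1-s,0)$ and $r=r_{\gamma_*}$.

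(a) Every $N$-block bath has $\liminf_{t\to\infty}\chi/\chi_0\le\Lambda_N(r)$. Every separable one has $\liminf\chi/\chi_0\le\Lambda_N^\sep(r)$ and $\limsup\chi/\chi_0\ge(1-r)/2$.

(b) For each such $J$, the set of values of $\kappa$ is exactly
\begin{align*}
&[\,0,\ \Lambda_N(r)\,]&&\text{for $N$-block baths with $N\ge2$},\\
&[\,(1-r)/2,\ \Lambda_N^\sep(r)\,]&&\text{for separable $N$-block baths with $N\ge1$}.
\end{align*}
\end{theorem}

\begin{proof}
(a) For $\gamma_*<\gamma<2$, the quantity $I_\gamma[\chi_0]=K_\gamma\int J(\omega)\omega^{\gamma-2}d\omega$ is finite. It diverges as $\gamma\downarrow\gamma_*$: for $s<1$ the frequency integral diverges, and for $s\ge1$ the factor $K_\gamma$ does. Any fixed interval $0<t<T$ contributes a bounded amount, since $\chi\le N\chi_0=O(t^2)$.

Suppose that $\chi\ge\kappa'\chi_0$ for all large $t$. Then $\liminf_{\gamma\downarrow\gamma_*}I_\gamma[\chi]/I_\gamma[\chi_0]\ge\kappa'$. Theorem~\ref{sumrule} and the continuity of $\Lambda_N(r_\gamma)$ give $\kappa'\le\Lambda_N(r)$. The two separable bounds follow in the same way from Eq.~(\ref{sepineq}).

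(b) It remains to construct the baths. For the $n$th member of the sequence, cut $(0,n]$ into cells of length $1/n$. Put $n$ blocks of $N$ identical spins at the right end of each cell, with $c_k^2=(nN)^{-1}\int_{\rm cell}J$. Give all blocks the same state. The limit is
\begin{equation}\label{v}
\chi(t)=\int_0^\infty\frac{J(\omega)}{\omega^2}\,v(\omega t)\,d\omega,\qquad v=a|F|^2+\re(bF^2)\ge0,
\end{equation}
where, with $S_\pm=\sum_k\si_\pm^k$,
\[
a=\frac{\la S_+S_-+S_-S_+\ra-2|\la S_+\ra|^2}N,\qquad b=-\frac{2(\la S_+^2\ra-\la S_+\ra^2)}N .
\]
The function $v$ is a trigonometric polynomial with mean $\bar v=2a+\re b$, and $v(x)=O(x^2)$ at the origin. There are three cases.

For $s<1$, the substitution $x=\omega t$ and dominated convergence give $\chi(t)/t^{\gamma_*}\to\eta I_{\gamma_*}[v]$.

For $s=1$, frequencies below $1/t$ or above a fixed small $\delta$ contribute $O(1)$. Since $v-\bar v$ has a bounded primitive, $\int_1^{\delta t}v(x)\,dx/x=\bar v\ln t+O(1)$. Hence $\chi(t)/\ln t\to\eta\bar v$.

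For $s>1$, the Riemann--Lebesgue lemma gives $\chi(t)\to\bar v\int J\omega^{-2}d\omega$.

The thermal bath has $a=1$ and $b=0$. Using $I_\gamma[F^2]=e^{-i\pi\gamma/2}r_\gamma K_\gamma$, we get in all three cases
\begin{equation}\label{kappa}
\kappa=a+r\re\big(be^{-i\pi\gamma_*/2}\big).
\end{equation}
Now take the extremal states of Sec.~\ref{local} at $\gamma=\gamma_*$; their definitions also make sense at $\gamma_*=0$. Equation (\ref{kappa}) gives $\Lambda_N(r)$ for the state (\ref{opt}). It gives $(1-r)/2$ and $\Lambda_N^\sep(r)$ for the two states in Proposition~\ref{seprule}.

To obtain $\kappa=0$, let the weight of each block be carried by two identical spins in a singlet. Then $f_j=\det W_k=1$ at all times. Finally, $\chi$ is additive over blocks. Using two kinds of block in a fixed proportion in every cell therefore gives all intermediate values.
\end{proof}

The two upper endpoints are close. For $N\ge2$,
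\begin{equation}\label{gap}
\Lambda_N^\sep(r)<\Lambda_N(r)\le\Lambda_N^\sep(r)+\frac{1-r}2 .
\end{equation}
To see the first inequality, put $S=N/2$. The state with $S_x=S$ has $\la H_r\ra=S\Lambda_N^\sep$. It is not an eigenvector, because $S_y^2$ connects it to $S_x=S-2$. For the second inequality, write
\[
H_r=(1+r)S(S+1)-2rS_y^2-(1+r)S_z^2,
\]
and use $1+r\ge2r$ and $S_y^2+S_z^2\ge S$. Equation (\ref{gap}) implies that $\Lambda_N(r)<N$ for all $N\ge3$.

For Ohmic and super-Ohmic baths, $r=1/2$ and $\Lambda_N=\lambda_{\max}(3S_x^2+S_y^2)/N$. The first cases require only $2\times2$ matrices:
\begin{center}
\begin{tabular}{l|cccc}
\hline
$N$&$1$&$2$&$3$&$4$\\
\hline
Largest $\kappa$, all blocks&\ $1$\ &\ $2$\ &\ $(5+\sqrt7)/3$\ &\ $2+\sqrt7/2$\ \\
Largest $\kappa$, separable blocks&$1$&$7/4$&$5/2$&$13/4$\\
\hline
\end{tabular}
\end{center}
For larger $N$, the optimum lies between $(3N+1)/4$ and $(3N+2)/4$.

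We can now place the examples of Ref.~\cite{XJY} on this scale. There $J$ counts each pair once, whereas here it counts each spin. By Eq.~(\ref{kappa}), GHZ pairs with equal couplings have $\kappa=1/2$. Reversing one coupling reverses $b$ and gives $\kappa=3/2$. Both values lie inside the separable range $[1/4,7/4]$. GHZ blocks with $N\ge3$ give $\kappa=1$, since all their transverse one-spin and two-spin correlations vanish. Early revivals do not require entanglement either: preparing each spin in an eigenstate of $W_k(t_0)$ gives $C(t_0)=1$ at any chosen time $t_0$.

Other values of the exponent do reveal the structure of an Ohmic block bath. A value $\kappa>\Lambda_N$ requires blocks of more than $N$ spins. A value $\kappa<1/4$ requires entanglement inside the blocks, whatever their size.

Theorem~\ref{range} concerns sustained decay, and it has no pointwise version. At one chosen time $t_0$, blocks of identical spins reach $V=NV_0$ if they are prepared in GHZ states along the axis of $\Phi_k(t_0)$. The sum rule forces a smaller ratio at other times.

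\subsection{Exact criterion for generation in the global model}

\begin{theorem}\label{generation}
Let $\rho_E$ be any state of a finite spin bath.

(a) If $\rho_E^R=\rho_E$, then for all frequencies, couplings and times the evolution of the qubits is a mixture of collective rotations. It never entangles a separable state.

(b) If $\rho_E^R\ne\rho_E$, then for almost all frequencies and couplings the bath entangles the qubits at every time outside a discrete set. This holds for every pure product state with four nonzero amplitudes.
\end{theorem}

\begin{proof}
Part (a) follows from Eq.~(\ref{Delta}) and Proposition~\ref{alternative}.

For (b), first set $t=1$. Then $U_0^\dagger U_2=\bigotimes_kG(\omega_k,c_k)$, where $G(\omega,c)=e^{i\omega\si_z}e^{-i(\omega\si_z+2c\si_x)}$. We claim that the matrices $G(\omega,c)$ span all $2\times2$ matrices. Their span contains $G(\omega,0)=1$. Being closed, it also contains
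\[
\partial_cG(\omega,0)=-\frac i\omega\big[\sin(2\omega)\,\si_x-(1-\cos2\omega)\,\si_y\big].
\]
The choices $\omega=\pi/2$ and $\omega=\pi/4$ give $\si_y$ and $\si_x$. The coefficient of $\si_z$ in $G(\pi/2,c)$ is $i\cos\sqrt{\pi^2/4+4c^2}$, which is not identically zero. This proves the claim.

The parameters of different spins vary independently, so the operators $U_0^\dagger U_2$ span all bath operators. By Eq.~(\ref{Delta}), $\Delta(1)$ is not identically zero as a function of the parameters. It is real analytic, so it is nonzero almost everywhere. For such parameters, $\Delta(t)$ is a nonzero entire function of $t$ and has isolated zeros. Proposition~\ref{alternative} completes the proof.
\end{proof}

The operator $R$ maps $|\up\cdots\up\ra+e^{i\phi}|\dn\cdots\dn\ra$ to a multiple of itself. Hence \emph{a bath of GHZ blocks never generates entanglement}, for any block sizes, phases, frequencies or couplings. This answers the question left open in Ref.~\cite{XJY}. The cause is a symmetry that unentangled states can share. Conversely, a bath can entangle without being polarized, as the state $(1+\si_z^1\si_z^2\si_z^3)/8$ shows.

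The theorem also corrects one finding of Ref.~\cite{XJY}. The pure bath used there has every spin along $x$. It is invariant under $R$, so it cannot produce the reported entanglement. The density matrix written in that paper sets $g_-=g_+^*$. That relation holds when $\rho_E$ commutes with $\bigotimes_k\si_z^k$, but the pure bath has $g_-=g_+$ with $g_+$ complex.

\section{Conclusion}\label{conclusion}

We have found the limits on what independent blocks of bath spins can do to the entanglement of two qubits with z-x coupling.

For local baths, a sharp sum rule gives the exact range of decay laws for every block size and every low-frequency exponent $s>-1$. In the Ohmic case, blocks of $N$ spins multiply the decay exponent by at most about $3N/4$. Entanglement inside the blocks adds at most $1/4$ to what classical correlations achieve. It is necessary, however, for lowering the exponent below one quarter of its thermal value. The decay laws refer to the continuum limit, and the finite-bath estimates assume weak individual couplings. We have not treated strongly coupled local baths or correlations between blocks.

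For a global bath the result is exact at every finite size and coupling strength. A bath state that is invariant under $\si_z\to-\si_z$ acts as classical noise. Every other state entangles the qubits for almost all parameters and times.

\end{document}
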